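\documentclass{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ran}{\mathrm{Ran}\,}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Interactions stabilize the classification\\ of topological insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
$K$-theory classifies gapped quadratic fermion hamiltonians only up to the addition of extra bands. With a fixed set of orbitals some of its classes are missing, and others split into several phases, such as the Hopf and Euler insulators. We prove that interactions remove both discrepancies. In every dimension $d\ge1$, for any space group and any compact group of internal symmetries, two stably equivalent band insulators are connected by a path of symmetric, gapped, finite-range interacting hamiltonians. The path uses no additional degrees of freedom and preserves the unit cell. The same holds for families. Conversely, a formal difference of band structures is realized by an interacting hamiltonian on the given orbitals as soon as its filling and internal charges are compatible with them. In particular, there are strong topological insulators on sets of orbitals for which the Fu--Kane criterion excludes them in band theory. The proof simulates the extra bands by three-particle states of the original system.
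\end{abstract}

\section{Introduction}\label{sec:introduction}
This paper determines what becomes of the unstable part of the classification of topological insulators when the fermions are allowed to interact. The periodic table \cite{schnyder,kitaev} and its extension to crystals \cite{freed_moore} are stable classifications: trivial bands may be added to a system at will. Abramovici and Kalugin \cite{ak} found the homotopy type of the space of gapped quadratic hamiltonians for an arbitrary compact symmetry group without making this concession. They stressed that a real system has a definite and possibly small number of states, so that the formal differences used by $K$-theory need not describe it. For band structures the distinction has proved important. There are phases, such as the Hopf insulator \cite{mrw}, which become trivial after one band is added \cite{kennedy,ahn,nelson}. There are also classes in $K$-theory which no quadratic hamiltonian on the given orbitals represents.
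\par
We show that these phenomena belong to the quadratic approximation. An extended system has infinitely many bands of composite excitations, and interactions can use them in place of added orbitals. The difficulty is that composites obey the canonical anticommutation relations only approximately, while the gap must stay open in arbitrarily large volume and the full space group must be kept.
\par
Section \ref{sec:statement} contains the definitions and the theorem. In section \ref{sec:thin} we deform the hamiltonians so that the extra bands are used only in a small part of the Brillouin zone. The composite bands are constructed in section \ref{sec:composite}, and in section \ref{sec:emptying} we transfer to them almost all the content of the extra bands. Section \ref{sec:gaps} shows that the extra bands can then be discarded without closing the gap, which completes the proof. Examples are given in section \ref{sec:examples}, and earlier work is discussed in section \ref{sec:discussion}. Two technical lemmas are proved in the Appendix.

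\section{Classification with a fixed set of orbitals}\label{sec:statement}
Informally, the question is the following:
\begin{quote}
Two band insulators can be deformed into each other after the same trivial bands are added to both. Can this be done with interactions and without the extra bands?
\end{quote}

\subsection{Symmetries and Nambu space}
Let $d\ge1$ and let $\G$ be a group acting on $\R^d$ by affine maps. A homomorphism $\G\to\{\pm1\}$ divides its elements into unitary and antiunitary ones. We assume that the lattice translations form a normal subgroup $\Z^d$ and that the linear parts form a finite group. We also assume that the unitary elements with trivial linear part form a direct product $\Z^d\times G_0$, where $G_0$ is compact and acts trivially on $\R^d$. This covers the ten Altland--Zirnbauer classes combined with any space group, magnetic or not.
\par
A {\em set of orbitals} is an orthogonal representation of $\G$ on a real Hilbert space $W=\bigoplus_y W_y$. Here $y$ runs over a locally finite $\G$-invariant subset of $\R^d$, each $W_y$ has finite even dimension, and $gW_y=W_{gy}$. This is the real Nambu space of \cite{ak}. After grouping the orbitals into unit cells we write $W=\ell^2(\Z^d;W_0)$. The field operators $\gamma(w)$ depend linearly on $w\in W_\C=W\otimes\C$ and satisfy
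$$
\gamma(w)^*=\gamma(\bar w),\qquad \{\gamma(w)^*,\gamma(w')\}=\langle w,w'\rangle .
$$
An element $g$ acts on $W_\C$ linearly or antilinearly according to its type, and on the fields by $\gamma(w)\mapsto\gamma(gw)$.
\par
A finite-range hamiltonian is the sum of the translates of an even self-adjoint polynomial in the fields at finitely many sites. It defines an operator on the Fock space of each large torus $(\Z/L\Z)^d$. We denote by $\mathcal I(W)$ the set of finite-range hamiltonians which, for all large $L$, are $\G$-invariant and have a unique ground state and a gap bounded below independently of $L$. A {\em family} in $\mathcal I(W)$, and in particular a homotopy, is required to have continuous coefficients and common bounds on the range, the gap and the minimal $L$.
\par
A quadratic hamiltonian $H$ is described by the operator $H_{\rm N}$ such that $[H,\gamma(w)]=\gamma(H_{\rm N}w)$. Let $\mathcal S(W)\subset\mathcal I(W)$ consist of the quadratic hamiltonians with invertible $H_{\rm N}$. The positive spectral projector $P$ of $H_{\rm N}$ is a smooth matrix function $P(k)$ on the Brillouin zone $\T=(\R/2\pi\Z)^d$, and
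\begin{equation}
\label{constraints}
\bar P=1-P,\qquad gP=Pg\quad(g\in\G).
\end{equation}
The operators $\gamma(u)$ with $u\in\Ran P$ create quasiparticles, and their adjoints annihilate the ground state $\psi_P$. We write $N_P$ for the number of quasiparticles. Conversely, a smooth projector satisfying (\ref{constraints}) gives an element of $\mathcal S(W)$ when one truncates the Fourier series of $2P-1$ and averages over $\G/\Z^d$. The same applies to homotopies.

\subsection{The main result}
Extra bands are described by another set of orbitals $W'$ and an {\em atomic} hamiltonian $H'\in\mathcal S(W')$, that is one which does not couple different points $y$. We write $P'$ and $N'$ for its projector and its number of quasiparticles. Two hamiltonians $H_0,H_1\in\mathcal S(W)$ are {\em stably equivalent} if $H_0+H'$ and $H_1+H'$ are homotopic in $\mathcal S(W\oplus W')$ for some such $H'$. This is the equivalence that defines the $K$-groups.
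\par
Two compatibility conditions enter the second half of the theorem. We call $W'$ {\em admissible} for $H_0$ if every irreducible representation of $G_0$ occurring in $W'_\C$ also occurs among the quasiparticles of $H_0$. When $G_0$ is the group $\mathrm U(1)$ of electric charge, this holds for ordinary electron orbitals as soon as $H_0$ has both a filled and an empty band.
\par
For the other condition, let $\Delta\subset\R^d$ be a convex polytope which is a fundamental domain for the action on momenta of $2\pi\Z^d$, $\G$ and $k\mapsto-k$. Some combinations of the relations (\ref{constraints}) leave every momentum fixed, and so constrain each matrix $P(k)$ separately. Two hamiltonians have {\em the same filling} if their projectors restricted to $\Delta$ are smoothly homotopic under these pointwise constraints. Since $\Delta$ is contractible, this is a zero-dimensional condition of the kind studied in \cite{ak}. In the examples below it says that the numbers of filled bands agree.

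\begin{theorem}
\textup{(a)} Stably equivalent hamiltonians $H_0,H_1\in\mathcal S(W)$ are homotopic in $\mathcal I(W)$. The same holds for stably equivalent families parameterized by a compact connected metric space.
\par
\textup{(b)} Let $H_0\in\mathcal S(W)$, let $W'$ be admissible for $H_0$, and let $H'\in\mathcal S(W')$ be atomic. For every $H_1\in\mathcal S(W\oplus W')$ with the same filling as $H_0+H'$ there exists $H\in\mathcal I(W)$ such that $H+H'$ is homotopic to $H_1$ in $\mathcal I(W\oplus W')$.
\end{theorem}

In part (b), $H$ realizes the formal difference $[H_1]-[H']$ on the orbitals $W$ alone.

\section{Thin families}\label{sec:thin}
Fix a trigonometric polynomial
\begin{equation}
\label{c}
c(k)=\sum_v\cos(k\cdot v),
\end{equation}
where $v$ runs over the orbit of a nonzero lattice vector under the linear parts of $\G$. It is even, $\G$-invariant and nonconstant. Below, $\delta$ denotes positive exponents and $C$ denotes constants, and both may change from line to line.

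\begin{lemma}
\label{osc}
Let $\Phi$ run over a compact set of nonconstant real trigonometric polynomials of bounded degree on a torus. There are $C$ and $\delta>0$ such that for all real $\lambda,\kappa$ and all $\eta>0$
$$
\left|\int\rme^{\rmi\lambda\Phi}F\right|\le C\|F\|_{C^1}(1+|\lambda|)^{-\delta},\qquad
\mathrm{vol}\{|\Phi-\kappa|\le\eta\}\le C\eta^\delta .
$$
\end{lemma}
\begin{proof}
By compactness, at every point some derivative of $\Phi$ of positive and bounded order is bounded away from zero. After a partition of unity, the first inequality is the van der Corput estimate \cite[Ch.~VIII, Prop.~5]{stein}. We may take $\delta<1$. For the second, bound the indicator function by $f((\Phi-\kappa)/\eta)$ with $f$ smooth and compactly supported, and apply the first to the Fourier integral of $f$.
\end{proof}

Let $Z$ be a compact space of parameters and $\xi$ a large integer. All estimates will be uniform in $z\in Z$, and we often omit $z$. Consider projectors $P^\xi_z$ on $(W\oplus W')_\C$ satisfying (\ref{constraints}), smooth in $k$, with derivatives continuous in $z$. We call such a family {\em thin} if the following holds.
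\begin{itemize}
\item[(T1)] The $k$-derivatives of $P^\xi$ of order $j$ are $O(\xi^j)$.
\item[(T2)] There is a closed invariant set $\Sigma\subset Z\times\T$ whose $z$-slices have measure zero. Off $\Sigma$ there is a projector $P^\flat_z(k)$ on $W_0\otimes\C$, independent of $\xi$, with the same symmetry and regularity. The equality $P^\xi=P^\flat\oplus P'$ holds outside a set called the {\em wall}. The slices of the wall have measure $O(\xi^{-\delta})$, and for large $\xi$ the wall misses any given compact set disjoint from $\Sigma$.
\item[(T3)] Every irreducible representation of $G_0$ in $W'_\C$ occurs in each $\Ran P^\flat_z(k)$.
\end{itemize}
Both parts of the theorem lead to thin families.

\subsection{Stable homotopies}\label{sec:thin_a}
In part (a) we are given a homotopy $P_t$ from $P_0\oplus P'$ to $P_1\oplus P'$, which can be taken smooth in $t$. The multiplicity of each irreducible representation $\pi$ of $G_0$ is the same in $\Ran P_0(k)$ and $\Ran P_1(k)$. By connectedness it depends neither on $k$ nor on the parameters.
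\par
Let us first arrange that $W'$ is admissible. Let $\mathcal A$ be the set of $\pi$ such that both $\pi$ and $\bar\pi$ occur in $\Ran P_0$. This set is invariant under $\G$ and under conjugation. Hence $W$, $W'$ and $P_t$ all split into the part formed by the isotypic components in $\mathcal A$ and the remaining part. If $\pi$ does not occur in $\Ran P_0$, then $P_0$ and $P_1$ vanish on the $\pi$-component of $W_\C$, and by (\ref{constraints}) both equal $1$ on the $\bar\pi$-component. Thus $P_0=P_1$ on the remaining part of $W$. We use the constant homotopy there and delete the remaining part of $W'$.
\par
Choose a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Introduce an additional parameter $\kappa\in[\min c-1,\max c+1]$ and set
\begin{equation}
\label{sweep}
P^\xi_\kappa(k)=P_{t(k)}(k),\qquad t(k)=\chi\bigl(\xi(\kappa-c(k))\bigr).
\end{equation}
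At the two ends of the interval this equals $P_0\oplus P'$ and $P_1\oplus P'$. By Lemma \ref{osc} the family is thin, with $\Sigma=\{c(k)=\kappa\}$. The projector $P^\flat$ is $P_0$ where $c>\kappa$ and $P_1$ where $c<\kappa$.

\subsection{Formal differences}\label{sec:thin_b}
In part (b) there is a homotopy $Q_t(k)$, $k\in\Delta$, from the projector of $H_1$ to $P_0\oplus P'$. Write $\Delta=\bigcap_i\{\lambda_i\ge0\}$ with affine functions $\lambda_i$, and put
\begin{equation}
\label{squeeze}
P^\xi(k)=Q_{t(k)}(k),\qquad t(k)=\prod_i\chi\bigl(\xi\lambda_i(k)-2\bigr).
\end{equation}
Near $\partial\Delta$ this is the projector of $H_1$, so it extends by symmetry to a smooth projector on $\T$. Scaling $t(k)$ to zero deforms it to the projector of $H_1$. It is thin, with $P^\flat=P_0$ and with $\Sigma$ the union of the images of $\partial\Delta$.

\section{Composite bands}\label{sec:composite}
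Fix a thin family, and let $U'=\Ran P'=\ell^2(\Z^d;U'_0)$. Its elements will be called {\em extra particles}. We wish to represent them by three-particle states on the orbitals $W$. In this section the lattice is infinite.
\par
A {\em vertex} is a $\G$-equivariant linear map $T:U'\to\wedge^3W_\C$ of the form
$$
(Tu)(p_1,p_2,p_3)=T(p_1,p_2,p_3)\,u(p_1+p_2+p_3).
$$
We require the kernel to be smooth in the momenta, with derivatives continuous in $z$. It must be supported in a compact set on which $(z,p_i)\notin\Sigma$, and take values in $\bigotimes_i\Ran P^\flat(p_i)$. We refer to the three tensor factors as legs. The operator $T^*T$ is multiplication by a matrix function of $k$, obtained by integration over the torus $\T_k=\{p_1+p_2+p_3=k\}$.

\begin{lemma}
\label{vertices}
For every $n$ there are isometric vertices $T_1,\dots,T_n$ such that the legs of $T_j$ lie in a subspace $U_j\subset W_\C$, the $U_j$ are mutually orthogonal, and $U_j\subset\Ran P^\xi$ for large $\xi$.
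\end{lemma}
\begin{proof}
Given $z$, $k$ and a unit vector $u\in U'_0$, we first find a vertex with $T(p)u\ne0$ at some $p\in\T_k$. The finite group $\Gamma=\G/(\Z^d\times G_0)$ and the permutations of the legs act on triples of momenta. A pair $(g,\sigma)$ acts trivially on the tangent space of $\T_k$ only if $\sigma=1$ and $g$ acts trivially on $\T$. We can therefore choose $p\in\T_k$ which is fixed by no other pair and for which $(z,p_i)\notin\Sigma$.
\par
The vector $u$ has a nonzero component in some irreducible $G_0$-summand $\pi$ of $U'_0$. Both $\pi$ and $\bar\pi$ occur in $W'_\C$, and $\pi\subset\pi\otimes\pi\otimes\bar\pi$. By (T3) there is a $G_0$-equivariant map $U'_0\to\bigotimes_i\Ran P^\flat(p_i)$ which does not annihilate $u$. Extend it to nearby parameters and momenta by applying the projectors $P^\flat$, and multiply by a bump function with small support. Call the result $T^0$.
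\par
Summing $T^0$ or $\rmi T^0$ over $\Gamma$ and antisymmetrizing gives a vertex. Apart from the identity, at most one element $g\in\Gamma$ acts trivially on $\T$, and it is antiunitary. The values of the two vertices at $p$ on $u$ are thus proportional to $(T^0\pm gT^0g^{-1})(p)u$, the second term being absent if there is no such $g$. One of these is nonzero.
\par
By compactness there are finitely many vertices $V_1,\dots,V_b$ such that $\sum_\mu V_\mu^*V_\mu$ is positive definite for all $z$ and $k$. Choose $nb$ smooth real $2\pi$-periodic functions $\eta_{j\mu}$ with disjoint supports and mean square $1$, and set
$$
\tilde T_j(p)=\sum_\mu V_\mu(p)\prod_{i=1}^3\eta_{j\mu}\bigl(Mc(p_i)\bigr).
$$
These are vertices. No nontrivial integer combination of the $c(p_i)$ is constant on $\T_k$. Expanding $\eta_{j\mu}^2$ in Fourier series and applying Lemma \ref{osc}, we find that $\tilde T_j^*\tilde T_j\to\sum_\mu V_\mu^*V_\mu$ uniformly as $M\to\infty$. Fix a large $M$ and put $T_j=\tilde T_j(\tilde T_j^*\tilde T_j)^{-1/2}$.
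\par
Let $U_j$ consist of the sections of $\Ran P^\flat$ supported on the momenta that occur in the legs of $T_j$. These sets of momenta are disjoint for different $j$. By (T2) they miss the wall for large $\xi$.
\end{proof}

The Pauli principle prevents the composites from behaving as independent fermions. We weaken this effect by spreading each of them over many configurations. Let $T$ be one of the $T_j$, with legs in $U=U_j$, and for large $\ell$ put
$$
T^\ell(p)=\sqrt2\,\cos\bigl(\ell\,c(p_1)c(p_2)c(p_3)\bigr)\,T(p).
$$
Let $e_i$ be an orthonormal basis of $U'$ formed by the translates of a basis of $U'_0$, and let $a_i^*=\gamma(e_i)$. Let $B_i^*$ be the cubic polynomial in the fields which creates $T^\ell e_i$. The antihermitian generator
\begin{equation}
\label{K}
K=\frac\pi2(D-D^*),\qquad D=\sum_iB_i^*a_i,
\end{equation}
is $\G$-invariant. On the Fock space $\wedge(U'\oplus U)$ it conserves $N'+N_U/3$, where $N_U$ counts the particles in $U$, and it is bounded on each eigenspace of this operator. Let $Q$ be the projector onto the states with $N'\ge1$.

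\begin{lemma}
\label{swap}
There is $\delta>0$, depending only on $c$, such that $\|Q\rme^K\Psi\|\le C\ell^{-\delta}\|\Psi\|$ for all $\Psi\in\wedge^rU'$. The constant $C$ depends on $r$ and $T$.
\end{lemma}
\begin{proof}
A product of nonconstant real trigonometric polynomials is nonconstant, because the only invertible Laurent polynomials are monomials. Lemma \ref{osc} therefore gives $\|T^{\ell*}T^\ell-1\|\le C\ell^{-\delta}$.
\par
Let $U''$ be a copy of $U'$. On $\wedge(U'\oplus U'')$ define $D_0$ and $K_0$ as in (\ref{K}), with the creation operators of $U''$ in place of $B_i^*$. Then $\rme^{K_0}$ maps $\wedge^rU'$ onto $\wedge^rU''$. Let $\Theta$ be the homomorphism of exterior algebras which is the identity on $U'$ and is $T^\ell$ on $U''$. It is bounded on $\wedge^r(U'\oplus U'')$ uniformly in $\ell$, and $D\Theta=\Theta D_0$. By Duhamel's formula it suffices to show that $\|D^*\Theta-\Theta D_0^*\|\le C\ell^{-\delta}$ on this space.
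\par
The operator $D^*$ applies $T^{\ell*}$ to three legs of a product of composites. The terms in which all three legs belong to the same composite give $\Theta D_0^*$, up to the error $T^{\ell*}T^\ell-1$. In every other term some composite has exactly one leg contracted. Up to permutations and bounded operators on the untouched factors, such a term has the form
$$
Y=(R\otimes1)(T^\ell\otimes1).
$$
Here $T^\ell$ creates the composite in question. The operator $R$ creates the one or two other composites involved and performs the contraction. It does not act on the two free legs of the first composite. At fixed total momentum $R$ is an integral operator with kernel bounded uniformly in $\ell$, and so is $R^*R$.
\par
In $Y^*Y$ the two free legs are contracted between $T^\ell$ and its adjoint. Write their momenta as $q$ and $s-q$. The kernel of $R^*R$ does not depend on $q$. If $k$ and $k'$ are the momenta of the first composite on the two sides, the integral over $q$ has the form
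$$
\int\cos\bigl(\ell\,c(k-s)\,c(q)c(s-q)\bigr)\cos\bigl(\ell\,c(k'-s)\,c(q)c(s-q)\bigr)F(q)\,\rmd q,
$$
with $F$ bounded in $C^1$. Apply Lemma \ref{osc} with $\Phi(q)=c(q)c(s-q)$. At fixed total momentum the kernel of $Y^*Y$ is then bounded by
$$
C\sum_\pm\int\bigl(1+\ell\,|c(k-s)\pm c(k'-s)|\bigr)^{-\delta}\,\rmd s .
$$
By the same lemma, $|c(p)\pm c(p')|\ge\ell^{-1/2}$ outside a set of pairs $(p,p')$ of measure $O(\ell^{-\delta/2})$. The Hilbert--Schmidt norm of the kernel is thus $O(\ell^{-\delta/4})$, uniformly in the total momentum. This bounds $\|Y\|^2$.
\end{proof}

\section{Emptying the extra bands}\label{sec:emptying}
We need a notion of locality that allows ranges polynomial in $\xi$. For an operator $X$ attached to a site $x$, let $[X]_r$ be its tracial conditional expectation onto the fields in the cube of radius $r$ around $x$. This map is positive and has norm one. A family of even operators is {\em local with exponent $A\ge1$} if, for large $\xi$ and every $p$,
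\begin{equation}
\label{local}
\|X\|\le\xi^A,\qquad \|X-[X]_r\|\le C_pr^{-p}\quad\mbox{for }r\ge\xi^A .
\end{equation}
The constants must not depend on $\xi$, $x$, $z$ or the size of the torus. A number is {\em negligible} if it is $O(\xi^{-p})$ for all $p$. An operator is negligible if it is local and has negligible norm. A {\em local} or {\em negligible hamiltonian} is a sum over $x$ of self-adjoint operators of the corresponding kind.

\begin{lemma}
\label{lr}
Let $X(t)$ be the evolution of a local operator under a local hamiltonian, possibly depending on time. Then $\|X(t)-[X(t)]_r\|\le C_pr^{-p}$ for $r\ge(\xi(2+|t|))^{A'}$, where $A'$ depends only on $d$ and on the two exponents.
\end{lemma}

This is a form of the Lieb--Robinson bound, and its proof is recalled in the Appendix. Hence evolution over bounded times preserves the classes of local and of negligible operators. So do the maps $X\mapsto\int w(t)X(t)\,\rmd t$ with $w$ integrable and decaying faster than any power, and commutators with a local hamiltonian. So does the partial expectation in an even state of some of the orbitals, since it has norm one and does not enlarge supports.
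\par
Let $\nu_x$ be the number of extra particles in the cell $x$, and write $\psi=\psi_{P^\xi}$.

\begin{proposition}
\label{emptying}
For every thin family there is a $\G$-invariant evolution $S_t$, $0\le t\le1$, generated by a local hamiltonian and continuous in $z$, such that $\langle\nu_x\rangle$ is negligible in the state $\varphi=S_1\psi$. For those $z$ at which the wall is empty, $\varphi=\psi$.
\end{proposition}
\begin{proof}
Fix $n$ for the moment. Let $K_1,\dots,K_n$ be the generators (\ref{K}) associated with the vertices of Lemma \ref{vertices}, and let $S=\rme^{K_n}\cdots\rme^{K_1}$. The modes $U_j$ are empty in $\psi$, so all the $B_i$ annihilate $\psi$. If the wall is empty, the $a_i$ annihilate it too, and $S\psi=\psi$.
\par
Consider first a vector $\Psi$ with fewer than $n$ extra particles and with all $U_j$ empty. Before the $j$-th step, $U_j$ is still empty and there are still fewer than $n$ extra particles. The factor $\rme^{K_j}$ leaves the component with $N'=0$ unchanged, and Lemma \ref{swap} applies to the remainder. Therefore
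\begin{equation}
\label{few}
\|QS\Psi\|\le C\ell^{-n\delta}\|\Psi\| .
\end{equation}

The state $\psi$ has a positive density of extra particles, and we reduce to (\ref{few}) by locality. The derivatives of order $j$ of the kernel $T^\ell$ are $O(\ell^j)$, so its Fourier coefficients are bounded by $C_p(1+|y|/\ell)^{-p}$. Thus the terms of each $K_j$ satisfy (\ref{local}) with $\ell$ in place of $\xi$ and exponent $3d+1$. By Lemma \ref{lr}, $S^*\nu_0S$ is approximated within $O(\ell^{-p})$, for all $p$, by an operator in the cube $\Lambda$ of radius $r=\ell^A$. The exponent $A$ can be chosen to depend only on $d$, once $\ell$ is large in terms of $n$.
\par
Let $X$ be the partial expectation of $S^*\nu_0S$ in the restriction of $\psi$ to the orbitals $W$. The operator $S^*\nu_0S$ involves only $U'$ and the $U_j$, and the latter are empty. Hence $\langle\nu_0\rangle_{S\psi}=\langle X\rangle_\psi$. Moreover, $X$ conserves the number of extra particles, and $\|X-[X]_r\|=O(\ell^{-p})$ for all $p$. Let $\nu_\Lambda$ be the number of extra particles in $\Lambda$. Applying (\ref{few}) to vectors with no particles outside $\Lambda$, we obtain
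$$
[X]_r\le C\ell^{-2n\delta}+C\binom{\nu_\Lambda}{n}.
$$

The binomial coefficient is a sum of $O(r^{dn})$ normally ordered monomials of degree $2n$ in $a_i^*$ and $a_i$. By (T2), the expectations $\langle a_i^*a_j\rangle_\psi$ and $\langle a_ia_j\rangle_\psi$ are integrals of bounded functions over the wall, so they are $O(\xi^{-\delta})$. Wick's theorem now gives
$$
\langle\nu_0\rangle_{S\psi}\le C\ell^{-2n\delta}+C\bigl(\ell^{Ad}\xi^{-\delta}\bigr)^n .
$$
Take for $\ell$ a sufficiently small positive power of $\xi$, independent of $n$. The right-hand side is then at most $C_n\xi^{-2\epsilon n}$, with $\epsilon>0$ independent of $n$.
\par
Write $S=S_1$, where $S_t$ is generated by $nK_1,\dots,nK_n$ on consecutive intervals of length $1/n$. There is an increasing sequence $\xi_n$ such that, for $\xi\ge\xi_n$, one has $\langle\nu_0\rangle_{S\psi}\le\xi^{-\epsilon n}$, and the terms of the generator have norm at most $\xi$ and tails at most $r^{-n}$ for $r\ge\xi$. Use the construction with $n$ steps when $\xi_n\le\xi<\xi_{n+1}$. Then $\langle\nu_0\rangle$ is negligible. The generator satisfies (\ref{local}), because for each $p$ only finitely many $\xi$ are less than $\xi_p$.
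\end{proof}

From now on we work on tori, restricting all kernels to the allowed momenta. This preserves the symmetry, the locality bounds and the last assertion of Proposition \ref{emptying}. For fixed $\xi$, the evolved local operators and their expectations converge as $L\to\infty$, uniformly in $z$ and $t$, by Lemma \ref{lr}. We always take $L\ge L_0(\xi)$, with $L_0(\xi)$ so large that the differences from the limits are negligible. In particular $\langle\nu_x\rangle_\varphi$ remains negligible.

\section{Spectrum gaps}\label{sec:gaps}
The operator
$$
\mathcal H=S_1N_{P^\xi}S_1^*=\sum_xh_x
$$
has the unique ground state $\varphi$, with energy $0$ and gap $1$. Here $h_x$ is the sum of the operators $S_1\gamma(P^\xi w)\gamma(P^\xi w)^*S_1^*$ over an orthonormal basis $\{w\}$ of the cell $x$. Each $h_x$ is local, annihilates $\varphi$, and satisfies $0\le h_x\le m$, where $m=\dim(W_0\oplus W'_0)$. We need the following facts, proved in the Appendix.

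\begin{lemma}
\label{stability}
Let $\varphi$ and $\mathcal H$ be defined as above from any projectors satisfying \textup{(T1)} and any evolution generated by a local hamiltonian over a bounded time.
\par
\textup{(i)} If $y$ is local and $\|y\varphi\|$ is negligible, there is a negligible operator $y'$ with $y'\varphi=y\varphi$.
\par
\textup{(ii)} Let $F$ be a local hamiltonian with $F\varphi=0$ and $F\ge\theta\mathcal H$ for a constant $\theta>0$. Let $V$ be a negligible hamiltonian. For large $\xi$, the operator $F+V$ has a unique ground state and a gap of at least $\theta/2$.
\end{lemma}

Let $E$ be the partial expectation in the ground state of $H'$. Then $E(\mathcal H)$ is a $\G$-invariant local hamiltonian on the orbitals $W$ alone.

\begin{proposition}
\label{decoupling}
There are a number $\mu>0$, a local hamiltonian $\mathcal D\ge0$ with $\mathcal D\varphi=0$, and a negligible hamiltonian $V$ such that
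\begin{equation}
\label{decomposition}
2E(\mathcal H)+\mu N'=\mathcal H+\mathcal D+V .
\end{equation}
\end{proposition}
\begin{proof}
Choose $r=\xi^A$ so that $h=[h_x]_r$ differs negligibly from $h_x$. Let $\Lambda$ be the cube of radius $r$ around $x$, and let $\Pi$ project onto the states with no extra particle in $\Lambda$. Since $0\le h\le m$ and $\Pi h\Pi=E(h)\Pi$, we have
$$
h\le2\Pi h\Pi+2(1-\Pi)h(1-\Pi)\le2E(h)+2m\nu_\Lambda .
$$
Thus $d_x=2E(h)+2m\nu_\Lambda-h$ is nonnegative. Also $E(h)\le\Pi h\Pi+m(1-\Pi)$, and the numbers $\|h\varphi\|$, $\|(1-\Pi)\varphi\|$ and $\langle\nu_\Lambda\rangle_\varphi$ are negligible. So $\langle d_x\rangle_\varphi$ is negligible.
\par
The operator $y_x=d_x^{1/2}$ is supported in $\Lambda$, hence local, and Lemma \ref{stability}(i) applies to it. Put
$$
\mathcal D=\sum_x(y_x-y_x')^*(y_x-y_x').
$$
Then $\sum_xd_x-\mathcal D$ is a negligible hamiltonian, which gives (\ref{decomposition}) with $\mu=2m|\Lambda|$.
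\end{proof}

To return to finite range, we define for each of the $\G$-invariant hamiltonians $F=E(\mathcal H)$ and $F=S_tN_{P^\xi}S_t^*$ a truncation $\widehat F$. Take the term of $F$ at the origin of the infinite lattice and apply $[\,\cdot\,]_r$, where $r=\xi^A$ and $A$ is large and fixed. Sum the translates of the result and average over the compact group $\G/\Z^d$. The hamiltonian $\widehat F$ is $\G$-invariant, has finite range, and depends continuously on the parameters. On each of our tori $\widehat F-F$ is a negligible hamiltonian.
\par
Set $H_z=\widehat{E(\mathcal H)}$. Formula (\ref{decomposition}) holds with $H_z$ in place of $E(\mathcal H)$ and a different $V$. By Lemma \ref{stability}(ii), for large $\xi$ the operator $2H_z+\mu N'$ has a unique ground state and a gap of at least $1/2$. Its two terms act on different orbitals. Therefore $H_z$ itself has a unique ground state and a gap of at least $1/4$, and {\em the $H_z$ form a family in $\mathcal I(W)$}.

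\begin{proof}[Proof of part \textup{(a)} of the Theorem]
Apply this construction to the family (\ref{sweep}). It remains to connect the two ends of the resulting path with $H_0$ and $H_1$. The two cases are alike. At the first end $\varphi=\psi_{P_0}\otimes\psi_{P'}$, so the nonnegative operator $E(\mathcal H)$ annihilates $\varphi$. Let $M$ be $H_0$ minus its ground state energy. Then $M\varphi=0$ and $M\ge\theta N_{P_0}$ for some $\theta\in(0,1]$. Consider the segment
$$
(1-s)H_z+sH_0,\qquad0\le s\le1 .
$$
For $s\le1/2$, add $2sM/(1-s)$ to both sides of (\ref{decomposition}) and apply Lemma \ref{stability}(ii). For $s\ge1/2$, apply the same lemma, with the trivial evolution, to
$$
F=(1-s)E(\mathcal H)+sM+N'\ge\frac\theta2\,N_{P_0\oplus P'} .
$$
In both cases the term $N'$ is decoupled, so the segment is uniformly gapped. All estimates are uniform in the parameters, and we conclude by fixing a sufficiently large $\xi$.
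\end{proof}

\begin{proof}[Proof of part \textup{(b)} of the Theorem]
Apply the construction to (\ref{squeeze}) and let $H=H_z$. The hamiltonian $\widehat N_{P^\xi}$ is quadratic and its Nambu operator is close to $2P^\xi-1$, so it is homotopic to $H_1$. The truncations of $S_tN_{P^\xi}S_t^*$ connect it to $\widehat{\mathcal H}$, and they are uniformly gapped by Lemma \ref{stability}(ii). By (\ref{decomposition}), the segment from $\widehat{\mathcal H}$ to $2H+\mu N'$ consists of negligible perturbations of $\mathcal H+s\mathcal D$, so it is gapped too. Finally, $2H+\mu N'$ is connected to $H+H'$ by linear interpolation.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Hopf insulators}
Take $d=3$, two orbitals per cell and one filled band, and impose charge conservation and translations. A band structure is a map $\T\to\C P^1$. The maps with vanishing Chern numbers fall into infinitely many classes, labeled by the Hopf invariant \cite{mrw}. All of them become null-homotopic in $\C P^2$, that is after one empty band is added. By part (a), every Hopf insulator is connected to the atomic insulator by a gapped, translation invariant, charge conserving path on the same two orbitals.
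\par
More generally, a complex vector bundle over a torus of dimension at most three is determined by its rank and its first Chern class. In class A and for $1\le d\le3$, two band insulators on the same orbitals are therefore connected whenever they have equal fillings and equal Hall conductances. These are the quantities known to keep their meaning in the presence of interactions \cite{bbdf}.

\subsection{Real bands}
In \cite{ak} the failure of stability is illustrated by a quantum dot of class AI with two levels and one particle. The flattened hamiltonians form a circle $\R P^1$, so adiabatic cycles carry an integer invariant, although the stable invariant lies in $\Z_2$. Interactions cannot change this, because there is only one particle. The hypothesis $d\ge1$ is thus necessary. For a chain of such dots, part (a) applies to families over $S^1$. It shows that the cycles with even winding number are contractible in $\mathcal I(W)$.
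\par
Next take $d=2$ and three orbitals with two filled bands. Impose charge conservation and the product of inversion and time reversal, so that the Bloch matrices are real. If the empty band is spanned by a map $\T\to S^2$ of degree $n$, the filled bands have Euler number $2n$ (see \cite{ahn} for this invariant). Adding one filled band replaces $S^2$ by $S^3$, in which the map is null-homotopic. All these Euler insulators therefore lie in the same component of $\mathcal I(W)$.

\subsection{Phases forbidden by the orbital content}
Place two even orbitals at an inversion center of each cell, and let $H_0$ fill one of them. All inversion eigenvalues of all bands are then $+1$. For spinless fermions in $d=2$ this forces the Chern number to be even \cite{hpb}. For electrons with spin and time reversal symmetry in $d=3$ it excludes a strong topological insulator \cite{fu_kane}.
\par
Let $W'$ be one empty odd orbital at the same point. It is admissible, since $H_0$ has both particles and holes. Let $H_1$ be the usual lattice Dirac hamiltonian with one band inversion between the filled even orbital and the odd one. The pointwise constraints on its projector define a complex Grassmannian in the first case and a quaternionic one in the second. Both are connected, so $H_1$ has the same filling as $H_0+H'$. Part (b) gives inversion symmetric interacting hamiltonians on the two even orbitals alone. They lie in the phase with Chern number one and in the phase of the strong topological insulator, respectively.

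\section{Summary and discussion}\label{sec:discussion}
We have shown that interactions perform the augmentation which $K$-theory postulates. Any invariant of a crystal with a fixed set of orbitals that survives arbitrary symmetric interactions depends, for band insulators, only on the stable class. In the other direction, the orbitals restrict the stable classes that can occur at most through the filling and the internal charges. The zero-dimensional case treated in \cite{ak} is exceptional, because only there is the supply of composite excitations finite.
\par
The unstable classification of band structures was developed in \cite{mrw,kennedy,ahn,nelson}, among other works. The closest work on interactions known to us is that of Else, Po and Watanabe \cite{epw} on fragile phases \cite{pwv}. They found that some band insulators cannot be deformed to a product state even with interactions, although their classes are differences of atomic ones. This agrees with part (a), which compares two hamiltonians in the same class and does not assert that a class contains an atomic insulator. For spin chains, translation invariant paths with a fixed on-site dimension were constructed between parent hamiltonians of matrix product states in \cite{bachmann_ogata}. For quantum cellular automata, ancillas were removed in \cite{fhh} by a construction that does not preserve the unit cell. We are not aware of an earlier proof of either part of the theorem, even for the Hopf insulator.
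\par
Several ingredients come from other contexts. Three-fermion composites were proposed as partners of elementary lattice fermions by Eichten and Preskill \cite{eichten}. Law \cite{law} observed, for composite bosons, that strong entanglement between the constituents makes composites behave as elementary particles. The proof of Lemma \ref{stability}(ii) follows the scheme of Bravyi and Hastings \cite{bravyi_hastings}, together with the doubling used by Hastings \cite{hastings} for free fermions (see also \cite{drs}). The new steps are the confinement of the extra bands to a thin wall, their transfer to composite bands to all orders, and the decoupling formula (\ref{decomposition}).
\par
The theorem has two limitations. The range and the degree of the interactions are finite but large, and we have not tried to estimate them. The theorem also does not say which {\em distinct} stable classes are merged by interactions. Such merging occurs already in one dimension \cite{fidkowski}, and its expected pattern is described in \cite{dks}. That problem is not addressed here.

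\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
We prove here Lemmas \ref{lr} and \ref{stability}. By telescoping the differences $[X]_r-[X]_{r-1}$, a local hamiltonian can be written as $\sum_\Lambda F_\Lambda$, where $\Lambda$ runs over cubes and $F_\Lambda$ is even, self-adjoint and supported in $\Lambda$. The whole torus counts as a cube. For every $p$ the quantity
\begin{equation}
\label{norms}
J_p=\sup_x\sum_{\Lambda\ni x}|\Lambda|^p\,\|F_\Lambda\|
\end{equation}
is bounded by a power of $\xi$. It is negligible if the hamiltonian is negligible.

\begin{proof}[Proof of Lemma \ref{lr}]
We separate short and long terms as in \cite{mkn}. Replace $X$ by $[X]_{r/4}$, and let $X^<(t)$ be its evolution under the terms of diameter at most $\sqrt r$. The Lieb--Robinson bound for even fermionic interactions \cite{nsy} states that, for $\rho\ge r$, this operator is approximated in the cube of radius $\rho$ with error at most
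$$
Cr^d\|X\|\sum_{j\ge\rho/(2\sqrt r)}\frac{(2J_1|t|)^j}{j!}.
$$
If $A'$ is large enough, this is at most $Cr^{d+1}\rme^{-\rho/(2\sqrt r)}$. The omitted terms containing a given site have total norm $O(r^{-p})$ for all $p$. By Duhamel's formula and the bound just obtained, they change the evolution by $O(|t|\,\|X\|\,r^{d-p})$. Since $|t|$ and $\|X\|$ are at most $r$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stability}]
We first pass to a product state. Add a second copy of all the orbitals, with the projector $1-P^\xi$, ground state $\tilde\psi$ and number of quasiparticles $\tilde N$. The operator $J=\rmi(2P^\xi-1)$ is real. The orthogonal complex structures
$$
J_1'=\begin{pmatrix}J&0\\0&-J\end{pmatrix},\qquad J_2'=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
$$
anticommute, so they are conjugate under the flow generated by $J_1'J_2'$. By (T1) this flow comes from a local quadratic hamiltonian. Composing it with the given evolution, we obtain a unitary $\mathcal U$ such that
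$$
\mathcal U\mathcal N\mathcal U^*=\mathcal H+\tilde N,\qquad\mathcal U\Omega=\varphi\otimes\tilde\psi .
$$
Here $\mathcal N$ is the on-site number operator associated with $J_2'$, and $\Omega$ is its vacuum. Conjugation by $\mathcal U$ or $\mathcal U^*$ preserves local and negligible operators.
\par
To prove (i), let $\tilde y=\mathcal U^*y\,\mathcal U$ and $v=\tilde y\Omega$. Let $v_r$ be the component of $v$ with no particle outside the cube of radius $r$, and put $v_{-1}=0$. Then $\|v\|$ is negligible and $\|v-v_r\|\le\|\tilde y-[\tilde y]_r\|$. In that cube take the even operator which maps its vacuum to $v_r-v_{r-1}$ and vanishes on the orthogonal complement. The sum $\tilde y'$ of these operators is negligible, and $\tilde y'\Omega=v$. The partial expectation of $\mathcal U\tilde y'\mathcal U^*$ in $\tilde\psi$ is the required $y'$.
\par
For (ii) we claim that a negligible hamiltonian $R$ with $R\varphi=0$ satisfies
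\begin{equation}
\label{relative}
\pm R\le\varepsilon\,\mathcal H
\end{equation}
with negligible $\varepsilon$. Write $\mathcal U^*R\,\mathcal U=\sum_\Lambda R_\Lambda$. For each nonempty set of sites fix a smallest cube containing it. Let $v_{\Lambda,Y}$ be the component of $R_\Lambda\Omega$ in which the cube assigned to the set of occupied sites is $Y$. It vanishes unless $Y$ lies in the cube $\Lambda^+$ obtained by tripling $\Lambda$. Let $C_{\Lambda,Y}$ be the operator in $Y$ which maps the vacuum of $Y$ to $v_{\Lambda,Y}$ and vanishes on the orthogonal complement. Set
$$
R'_\Lambda=R_\Lambda-\langle R_\Lambda\rangle_\Omega-\sum_Y\bigl(C_{\Lambda,Y}+C_{\Lambda,Y}^*\bigr).
$$
Since $\sum_\Lambda R_\Lambda\Omega=0$, we have $\sum_\Lambda\langle R_\Lambda\rangle_\Omega=0$ and $\sum_\Lambda C_{\Lambda,Y}=0$ for each $Y$. Hence $\sum R'_\Lambda=\sum R_\Lambda$. Each $R'_\Lambda$ is self-adjoint, is supported in $\Lambda^+$, and annihilates $\Omega$. Consequently $\pm R'_\Lambda$ is bounded by $\|R'_\Lambda\|$ times the number of particles in $\Lambda^+$. As $\|R'_\Lambda\|\le C|\Lambda|^2\|R_\Lambda\|$, the bound on (\ref{norms}) gives $\pm\,\mathcal U^*R\,\mathcal U\le\varepsilon\mathcal N$. Conjugating by $\mathcal U$ and taking the partial expectation in $\tilde\psi$ proves (\ref{relative}).
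\par
Now put $F_s=F+sV$. At $s=0$ the ground state is $\varphi$ and the gap is at least $\theta$. Suppose that the ground state is unique and the gap is at least $\theta/2$ for $0\le s\le s_0$. By \cite{bmns}, the ground state on this interval is $u_s\varphi$, where the unitary $u_s$ is generated by
$$
A_s=\int w(t)\,\rme^{\rmi tF_s}V\rme^{-\rmi tF_s}\,\rmd t .
$$
The function $w$ depends only on $\theta$, is integrable, and decays faster than any power. So $A_s$ is a negligible hamiltonian. Differentiating in $s$ shows that $u_s^*F_su_s-F$ is negligible as well, with bounds independent of $s_0$ and $L$. It has $\varphi$ as an eigenvector. Subtracting from each term its expectation in $\varphi$ and applying (\ref{relative}), we get
$$
u_s^*F_su_s-e_s\ge(\theta-\varepsilon)\mathcal H,
$$
where $e_s$ is the ground state energy. For large $\xi$ the gap on $[0,s_0]$ is therefore at least $3\theta/4$. On a fixed torus the eigenvalues are continuous in $s$, so the bound extends to $s=1$.
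\end{proof}

\end{document}
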